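\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Canting and Spin Reorientation from a Single Spin Species in LaCrSb$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canted order of LaCrSb$_3$ and its reorientation from $b$ to $c$ have been
read as evidence for two species of magnetic electrons. We show that one
classical spin per Cr site suffices for both. The reorientation follows from
inequalities between single-ion anisotropy, two-ion anisotropy and the reduced
magnetization $m$, proved for arbitrary ferromagnetic couplings at any
temperature. For isotropic exchange they give the Callen--Callen $m^3$ law with
an error of at most $(1-m)^3$. The dipolar interaction supplies a two-ion term
of the required sign, with an anisotropy field of $0.25(1)$~T.
\end{abstract}

\maketitle

Whether one transition-metal ion can carry both localized and itinerant spins
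is a recurring question in metallic magnetism, and LaCrSb$_3$ has become a test
case. This layered antimonide ($Pbcm$) has a single Cr site, which forms chains
along $\mathbf c$ joined into buckled $bc$ sheets~\cite{Ferguson}. It orders at
$T_C=126$~K~\cite{Jackson,Mao}. Granado \emph{et al.}~\cite{Granado} found
orthogonal ferromagnetic (FM) and antiferromagnetic (AFM) moments,
$M_F=1.65(4)$ and $M_A=0.49(4)~\mu_B$ per formula unit. The angle between
neighboring spins, $\alpha=36(4)^\circ$, is the same at 10 and 110~K. On heating
through $T_{sr}\approx95$~K the whole structure turns, taking the FM moment from
$\mathbf b$ to $\mathbf c$. Since there is only one site and the spins stay in
one plane, those authors inferred two species of magnetic electrons with
competing anisotropies. Density-functional studies~\cite{DFT} have not closed
the question. Recently, Abraham \emph{et al.}~\cite{Abraham} fitted
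ferromagnetic resonance (FMR) data with two phenomenological sublattices, taking
the easy axis as input, and called for a microscopic model.

In this paper we show that the inference from the reorientation does not hold.
A model with one spin species and the full $Pbcm$ symmetry has orthogonal FM and
AFM moments, an exactly constant canting angle, and a rotation of both moments
from $\mathbf b$ to $\mathbf c$ on heating. The rotation comes from competition
between single-ion and two-ion anisotropy, a mechanism familiar from
hematite~\cite{Artman}. The temperature dependence of these anisotropies is
normally taken from molecular-field, spin-wave or Green's-function
approximations, or from simulations~\cite{Callen,Evans}. That is unsafe in
LaCrSb$_3$, where the exchange constants are uncertain and short-range order is
strong~\cite{Granado,Abraham}. We therefore prove bounds that do not depend on
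the exchange constants. We then evaluate the dipolar anisotropy of the Cr
lattice and compare it with published data.

The model has a classical unit vector $\mathbf S_i$ on each Cr site. Let
$\Psi_i=S_i^b+iS_i^c$, and let $\eta_i=\pm1$ alternate between the Cr planes,
which are $c/2$ apart. We take
\begin{equation}
\mathcal H_0=-\sum_{i<j}\Big[J_{ij}\,\mathrm{Re}\big(e^{-i(\eta_i-\eta_j)\alpha/2}
\Psi_i\Psi_j^*\big)+J'_{ij}S_i^aS_j^a\Big]+D\sum_i(S_i^a)^2 ,
\label{H0}
\end{equation}
with $J_{ij}\ge|J'_{ij}|$ and $D\ge0$. The couplings have finite range and the
symmetry of the lattice, and are otherwise arbitrary. Bonds with
$\eta_i\ne\eta_j$ carry a Dzyaloshinskii--Moriya (DM) vector of length
$J_{ij}\sin\alpha$ along $\mathbf a$, the observed hard axis. The group $Pbcm$
is generated by translations, inversion, the twofold axis along $\mathbf a$
through Cr, and the mirror between Cr planes. Translations and inversion leave
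$(\Psi,S^a,\eta)$ unchanged. The axis sends it to $(-\Psi,S^a,\eta)$ and the
mirror to $(-\Psi^*,-S^a,-\eta)$. Hence $\mathcal H_0$ is invariant.

The magnetic structure follows from a staggered rotation of the kind introduced
in Ref.~\cite{KSEA}. Define unit vectors $\mathbf s_i=(x_i,y_i,z_i)$, with
$\psi_i^\pm=x_i\pm iy_i$, by
\begin{equation}
\Psi_i=e^{i(\varphi+\eta_i\alpha/2)}\psi_i^+,\qquad S_i^a=z_i .
\label{rot}
\end{equation}
For any angle $\varphi$ this turns $\mathcal H_0$ into a collinear ferromagnet,
\begin{equation}
E=-\sum_{i<j}\big[J_{ij}(x_ix_j+y_iy_j)+J'_{ij}z_iz_j\big]
+D\sum_iz_i^2-h\sum_ix_i .
\label{E}
\end{equation}
We have added a field $h>0$ to select the ordered state. It is sent to zero
after the thermodynamic limit, taken with periodic boundaries (along
subsequences if necessary). Averages refer to $E$ at temperature $T=1/\beta$.
Define
\[
m=\langle x_i\rangle,\qquad
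P_{ij}=\langle\psi_i^+\psi_j^+\rangle=\langle x_ix_j-y_iy_j\rangle,\qquad
q=P_{ii}.
\]
Then $\langle\Psi_i\rangle=me^{i(\varphi+\eta_i\alpha/2)}$. The FM moment is
$m\cos(\alpha/2)$, at an angle $\varphi$ from $\mathbf b$, and the AFM moment is
$m\sin(\alpha/2)$, at right angles to it. The two appear at the same $T_C$, and
their ratio is independent of $T$ and $\varphi$. The observed structures are
$\varphi=0$ and $\varphi=\pi/2$.

The angle $\varphi$ is fixed by the remaining bilinear interactions. We treat
them to first order, as in the usual definition of anisotropy
constants~\cite{Callen}; the in-plane anisotropy energies found below are about
$10^{-3}k_BT_C$. Terms in $\Psi\Psi^*$ and $S^aS^a$ do not depend on $\varphi$.
Terms in $\Psi S^a$ average to zero, because $E$ is even in $z$. This leaves
$V=\sum_{i,j}\mathrm{Re}(v_{ij}\Psi_i\Psi_j)$. The mirror conjugates both
$v_{ij}$ and $e^{i(\eta_i+\eta_j)\alpha/2}$, so terms in $\sin2\varphi$ cancel.
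Per Cr ion, $\langle V\rangle=\frac12K\cos2\varphi$, with
\begin{equation}
K(T)=K_d\,p-K_s\,q,\qquad K_d=\sum_{j\ne0}d_j,\qquad
p=\frac1{K_d}\sum_{j\ne0}d_jP_{0j}.
\label{K}
\end{equation}
Here $d_j=2\,\mathrm{Re}(v_{0j}e^{i(\eta_0+\eta_j)\alpha/2})$ are the two-ion
constants and $K_s=-2\,\mathrm{Re}(v_{00}e^{i\eta_0\alpha})$ is the single-ion
constant. The FM moment lies along $\mathbf c$ for $K>0$ and along $\mathbf b$
for $K<0$. At $T=0$ we have $m=p=q=1$.

Our central result is that, for every finite system (\ref{E}) with equivalent
sites and all $T,h>0$,
\begin{gather}
W_{ij}=m^2-P_{ij}\ \text{ is a positive semidefinite matrix},\label{psd}\\
0\le q\le P_{ij}\le\frac{m^2}{1+\langle y_iy_j\rangle}\le m^2,\label{order}\\
q\ge q_-(m)\equiv\frac{m(2m-1)}{2-m}.\label{low}
\end{gather}
If the exchange in $E$ is isotropic ($J'=J$, $D=0$), then also
\begin{equation}
m^3-\frac{m(1-m)^3}{3-m}\;\le\;q\;\le\;1-\frac{3m}{L^{-1}(m)}\;\le\;m^3+(1-m)^3,
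\label{cube}
\end{equation}
where $L(t)=\coth t-1/t$. The third expression in (\ref{cube}) is the classical
Callen--Callen function~\cite{Callen}, which is thus a true upper bound. At
$m=0.75$, Eq.~(\ref{cube}) confines $q$ to $0.416\le q\le0.438$ on any lattice,
however strong the correlations. All these statements pass to the thermodynamic
limit and to $h\to0$. Pointwise comparisons of longitudinal and transverse
correlations, such as $P_{ij}\le m^2$, belong to an older
literature~\cite{DN}. To our knowledge, the bounds $q\le P_{ij}$, (\ref{low}) and
(\ref{cube}) are new.

The proof starts from a Lee--Yang property. It is a variant of the theorems of
Asano, Suzuki and Fisher, and Dunlop~\cite{LY}, and we derive the form we need.
Parametrize the complex sphere $\mathbf s\cdot\mathbf s=1$ by
\[
\mathbf s=\frac{\big(1-uv,\;u+v,\;-i(u-v)\big)}{1+uv}.
\]
The real sphere is $v=u^*$. Let $\Omega$ be the image of $|u|,|v|<1$. Exchanging
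$u$ and $v$ shows that $\Omega$ is invariant under
$\mathbf s\to\tilde{\mathbf s}=(x,y,-z)$. The variables $U=(1-iu)/(1+iu)$ and
$U'=(1-iv)/(1+iv)$ range over the right half-plane, and
\[
\psi^+=\frac2{U+U'},\qquad\psi^-=\frac2{1/U+1/U'},\qquad z=\frac{U-U'}{U+U'}.
\]
Thus $\mathrm{Re}\,\psi^\pm>0$ on $\Omega$. The choice
$U,U'=[(1+z)/(1-z)]^{\pm1/2}e^{-i\theta}$ shows that $\Omega$ contains
\[
\mathbf n(\theta,z)=(r\cos\theta,\;r\sin\theta,\;z),\qquad r=\sqrt{1-z^2},
\]
for $-1<z<1$ and complex $\theta$ with $|\mathrm{Re}\,\theta|<\pi/2$. For two
points of $\Omega$,
\[
1+\mathbf s_1\cdot\mathbf s_2=2\,\frac{g(u_1)}{g(u_2)},\qquad
g(w)=\frac{1+wv_2}{1+wv_1}.
\]
The map $g$ sends the unit disk to a disk or a point that avoids $0$. By
convexity, the ratio cannot be zero or negative. Hence
$\mathbf s_1\cdot\mathbf s_2\notin(-\infty,-1]$.

Now consider the integral over real spins
\[
Z(\xi^+,\xi^-)=\int\prod_id\mathbf s_i\,
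\exp\Big[-\beta E|_{h=0}+\sum_i(\xi_i^+\psi_i^++\xi_i^-\psi_i^-)\Big].
\]
We claim that $Z\ne0$ whenever all $\mathrm{Re}\,\xi_i^\pm>0$. The same holds if
one spin is frozen at a point $\mathbf n\in\Omega$, or if the integrand is
multiplied by $(1+\mathbf n\cdot\mathbf s_i)(1+\mathbf n\cdot\mathbf s_j)$.

To see this, note that up to a constant the exponent is a sum of terms
$\lambda X$, with $\lambda\ge0$ and $X$ one of
\[
\mathbf s_i\cdot\mathbf s_j,\qquad\mathbf s_i\cdot\tilde{\mathbf s}_j,\qquad
\psi_i^+\psi_i^-=1-z_i^2,\qquad\xi_i^\pm\psi_i^\pm .
\]
The first two have coefficients $\beta(J_{ij}\pm J'_{ij})/2$. On $\Omega$ no $X$
lies in $(-\infty,-1]$; for the last two, a product of two numbers with positive
real parts is never negative. Replace each $e^{\lambda X}$ by
$(1+\lambda X/n)^n$ with $n\ge\lambda$. The integrand becomes
$\Phi(u,v)/\prod_i(1+u_iv_i)^N$, where the polynomial $\Phi$ has degree at most
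$N$ in each variable and no zeros in the unit polydisk. Averaging over one sphere
replaces $u^kv^l$ in $\Phi$ by $\delta_{kl}/[(N+1)\binom Nk]$.

Two standard operations preserve the absence of zeros~\cite{LY,BB}. By the
Grace--Walsh--Szeg\H{o} theorem, $u^k$ may be replaced by the $k$th elementary
symmetric polynomial in $N$ variables divided by $\binom Nk$, and likewise
$v^l$. By Asano's lemma, an expression $t_0+t_1u+t_2v+t_3uv$ may be replaced by
$t_0+t_3w$. Apply the lemma to the $N$ pairs of new variables and set all $w$
equal. The net effect is $u^kv^l\to\delta_{kl}w^k/\binom Nk$, which at $w=1$ is
the average up to a constant. Do this at every integrated site, then let $w\to1$
and $n\to\infty$. By Hurwitz's theorem, $Z$ vanishes either nowhere or
everywhere on its connected parameter domain. It is positive for real
$\xi^+=\xi^-$ and real $\mathbf n$, which proves the claim.

We combine this with rotation invariance about $z$, which gives
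$Z(\xi^+,\xi^-)=Z(e^{-i\gamma}\xi^+,e^{i\gamma}\xi^-)$, with $\mathbf n$ rotated
as well. By analyticity this holds for complex $\gamma$. The physical point is
$\xi^\pm_i=\beta h/2$. For real numbers $f_i$, let
$G(\tau)=\langle\exp(\tau\sum_if_i\psi_i^+)\rangle$. If $\tau$ is not real,
choose a real $\gamma$ with $|\gamma|<\pi/2$ that makes $e^{-i\gamma}\tau$
imaginary. All rotated fields then have real part $(\beta h/2)\cos\gamma>0$, so
$G(\tau)\ne0$. Thus $G$ is entire, of exponential type, and has only real zeros
$\tau_k$. Hadamard factorization, used as in Ref.~\cite{Newman}, gives
\[
\sum_{i,j}f_if_jW_{ij}=-(\ln G)''(0)=\sum_k\tau_k^{-2}\ge0 .
\]
This is (\ref{psd}). Taking $f=+1$ at $i$ and $-1$ at $j$ gives $P_{ij}\ge q$.

Next take $\mathbf n=\mathbf n(\theta,0)$. By the symmetry $y\to-y$,
\[
\big\langle(1+\mathbf n\cdot\mathbf s_i)(1+\mathbf n\cdot\mathbf s_j)\big\rangle
=1+\langle y_iy_j\rangle+2m\cos\theta+P_{ij}\cos^2\theta .
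\]
A rotation by $\theta/2$ moves $\mathbf n$ to $\mathbf n(\theta/2,0)$ and the
fields to $(\beta h/2)e^{\pm i\theta/2}$. The average is therefore nonzero for
$|\mathrm{Re}\,\theta|<\pi$, that is, for $\cos\theta\notin(-\infty,-1]$. So the
quadratic has real zeros, and $P_{ij}(1+\langle y_iy_j\rangle)\le m^2$. With
everything else fixed, the signs of the $y_i$ form an Ising ferromagnet, so
$\langle y_iy_j\rangle\ge0$ by Griffiths' first inequality. This gives the upper
bounds in (\ref{order}).

The remaining bounds come from the probability density $\rho$ of one spin at
$\mathbf n(\theta,z)$. For fixed $z$ it is an entire function of
$t=\cos\theta$, and the same rotation places all its zeros in $(-\infty,-1]$.
After the factor $e^{\beta hrt}$ is removed, the rotated exponent is linear in
$e^{\pm i\theta/2}$. What remains therefore has order at most $1/2$ in $t$, and
Hadamard factorization gives
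\begin{equation}
\rho(t)=\rho(0)\,e^{\beta hrt}\prod_k(1+a_kt),\qquad0<a_k\le1 .
\label{prod}
\end{equation}
Every power of $\cos\theta$ has nonnegative Fourier coefficients, so
$q=\langle r^2\cos2\theta\rangle\ge0$. Moreover, $\ln\rho$ is concave in $t$ and
convex in $\ln(1+t)$.

Compare $\rho$ with a normalized density $\sigma\propto(1+t)^\nu$, choosing
$\nu\ge0$ to give the same mean. Since $\ln(\rho/\sigma)$ is convex in
$\ln(1+t)$, the set where $\rho<\sigma$ is an interval, with ends $t_1,t_2$. Then
$(t-t_1)(t-t_2)(\rho-\sigma)\ge0$, and integration gives
$\langle t^2\rangle_\rho\ge\langle t^2\rangle_\sigma$. For
$\sigma\propto e^{\nu t}$, concavity gives the reverse inequality.

At fixed $z$ the reference measure is $d\theta$. For $\sigma\propto(1+t)^\nu$,
\[
\langle\cos\theta\rangle=\frac\nu{\nu+1}\equiv\mu,\qquad
\langle\cos2\theta\rangle=\frac{\nu(\nu-1)}{(\nu+1)(\nu+2)}=q_-(\mu).
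\]
Hence $q\ge\langle r^2q_-(\mu)\rangle$ and $m=\langle r\mu\rangle$, where $\mu$
depends on $z$. The derivative of $q_-(\mu)/\mu^2$ has the sign of
$\mu^2-\mu+1>0$, so $r^2q_-(\mu)\ge q_-(r\mu)$. Since
$q_-(\mu)=6/(2-\mu)-2\mu-3$ is convex, Jensen's inequality yields (\ref{low}).

For isotropic exchange, $\rho$ depends only on $x$ and is given by (\ref{prod})
with $r=1$ and $t=x$. The reference measure is now $dx$, and
$q=\langle3x^2-1\rangle/2$. The density $(1+x)^\nu$ has $m=\nu/(\nu+2)$ and
\[
q=\frac{\nu(\nu-1)}{(\nu+2)(\nu+3)}=m^3-\frac{m(1-m)^3}{3-m}.
\]
The density $e^{\nu x}$ has $m=L(\nu)$ and $q=1-3m/\nu$. Finally,
$\coth\nu\ge1$ gives $1/\nu\ge1-m$. This completes the proof of (\ref{cube}).

These inequalities produce the reorientation. Suppose that the two-ion
anisotropy favors $\mathbf c$, meaning that all $d_j\ge0$, with $d_j>0$ for
nearest neighbors along $\mathbf c$. Suppose also that the ordered state is a
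pure phase ($W_{0j}\to0$ at large distance) and that $m\to1$ as $T\to0$. Then
\begin{equation}
q<p\le m^2\qquad(0<T<T_C).
\label{strict}
\end{equation}
Only the strict inequality remains to be shown. At $T>0$ the single-spin density
is bounded, so $\langle y_0^2\rangle>0$, and (\ref{order}) gives
$W_{00}=m^2-q>0$. By (\ref{psd}) we may write $W_{ij}=\mathbf w_i\cdot\mathbf
w_j$, so that $P_{ij}-q=|\mathbf w_i-\mathbf w_j|^2/2$. If this vanished for
neighbors along $\mathbf c$, then $\mathbf w$ would be constant along the chain,
and $W_{0j}=W_{00}$ would not decay.

Both assumptions about the ordered state can be proved in the simplest case.
Take $J'=J$ and $D=0$, with positive couplings $J_1,J_2,J_3$ only between
neighbors along $\mathbf c$, neighboring chains, and sites related by
$\mathbf a$. The bonds form a simple cubic graph. For $\mathbf k\ne0$ the
infrared bound~\cite{FSS} limits the $yy$ structure factor to
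$T/\epsilon(\mathbf k)$, where $\epsilon=2\sum_lJ_l(1-\cos k_l)$. At
$\mathbf k=0$, rotation invariance fixes it at $Tm/h$, which carries no weight in
the thermodynamic limit. Since $W$ is the $yy$ correlation minus the connected
$xx$ correlation, $0\le\hat W(\mathbf k)\le T/\epsilon(\mathbf k)$ uniformly in
$h$. So $W$ decays, by the Riemann--Lebesgue lemma. The same bound gives
$1-m^2\le1-q=3\langle y_0^2\rangle=O(T)$.

Now write $K=K_d(p-q)-(K_s-K_d)q$. If $K_s\le K_d$, the easy axis is $\mathbf c$
throughout the ordered phase. If $K_s>K_d$, it is $\mathbf b$ at low $T$, because
$K\le K_dm^2-K_sq_-(m)$. For any $0<T_1<T_C$, Eq.~(\ref{strict}) shows that the
range
\begin{equation}
1<K_s/K_d<p(T_1)/q(T_1)
\label{window}
\end{equation}
is not empty. Throughout this range the FM moment lies along $\mathbf b$ at low
temperature and along $\mathbf c$ at $T_1$, and the AFM moment turns with it at
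fixed $\alpha$. One species on one site therefore reproduces the observed
sequence of structures. The opposite sequence, starting from the two-ion axis at
$T=0$, is impossible.

The size of the anisotropy is also constrained. The in-plane anisotropy field is
$H_K=2|K|/(mM_F)$, and we set $H_d=2K_d/M_F$. At the reorientation,
$K_s/K_d=p/q\le m^2/q_-(m)$, provided $m_{sr}=m(T_{sr})>1/2$. In the $\mathbf c$
phase, $K\le K_d[m^2-q_-(m)]$. Hence, whatever the exchange constants,
\begin{equation}
H_K(0)\le H_d\,\frac{1-m_{sr}^2}{2m_{sr}-1},\qquad
H_K(T)\le H_d\,\frac{1-m^2}{2-m}\quad(\mathbf c\text{ phase}).
\label{fields}
\end{equation}

One two-ion anisotropy is certainly present in LaCrSb$_3$, namely the dipolar
interaction. Its energy in the $\mathbf b$ structure minus that in the
$\mathbf c$ structure is, in Gaussian units,
\[
K_d=M_F^2\Delta_+-M_A^2\Delta_-,\qquad
\Delta_\pm=\frac32\sum_{j\ne0}(\pm1)^{n_j}\frac{R_{jc}^2-R_{jb}^2}{R_j^5}.
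\]
Here $\mathbf R_j$ joins two Cr sites and $R_{jc}=n_j\ell$, with $\ell=c/2$.
Terms in $M_FM_A$ are odd in $R_{jc}$ and cancel. We sum along $\mathbf c$, then
$\mathbf b$, then $\mathbf a$, which corresponds to a plate with no demagnetizing
energy in the $bc$ plane. The chain through the origin contributes
$3\zeta(3)/\ell^3$ to $\Delta_+$ and $-9\zeta(3)/4\ell^3$ to $\Delta_-$. The
summand is $\frac12(\partial_c^2-\partial_b^2)R^{-1}$. By Poisson summation, a
chain at distance $R$, in a direction making an angle $\vartheta$ with
$\mathbf b$, contributes
\[
-\frac1{2\ell}\sum_\kappa\kappa^2\big[3\mathcal K_0(|\kappa|R)
+\mathcal K_2(|\kappa|R)\cos2\vartheta\big].
\]
The $\mathcal K_n$ are modified Bessel functions, and $\kappa\ell/\pi$ runs over
even integers for $\Delta_+$ and odd integers for $\Delta_-$. The $\kappa=0$ term
is $-\cos2\vartheta/\ell R^2$. Its sum over a sheet is
$-(\pi^2/\ell b^2)[\frac13+\mathrm{sech}^2(\pi\delta/b)]$, where $\delta$ is the
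offset of neighboring chains along $\mathbf a$. Other sheets contribute less than
$10^{-4}$~\AA$^{-3}$.

With $\ell=3.060$~\AA\ and $b=6.212$~\AA~\cite{Granado}, and
$\delta\approx2.37$~\AA~\cite{Ferguson}, we obtain
\begin{align*}
\Delta_+&=0.1259-0.0534-0.0013=0.0712~\text{\AA}^{-3},\\
\Delta_-&=-0.0944-0.0259-0.0026=-0.1229~\text{\AA}^{-3}.
\end{align*}
The terms of $\Delta_+$ are the central chain, $\kappa=0$, and $\kappa\neq0$.
Those of $\Delta_-$ are the central chain, its two nearest chains, and the rest.
An error of $0.1$~\AA\ in $\delta$ changes $K_d$ by 3\%. The measured moments
then give
\begin{equation}
K_d=12(1)~\mu\text{eV},\qquad H_d=0.25(1)~\text{T}.
\label{dip}
\end{equation}
The dipolar interaction favors $\mathbf c$, the observed high-temperature axis.
Its anisotropy field is about eight times the $0.03$~T that turns the moments at
100~K, so no account of the reorientation can neglect it.

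A numerical comparison needs two further assumptions. The first is that the
spin-orbit part of the in-plane anisotropy is of single-ion type. The second is
that (\ref{strict}) holds for the full dipolar sum, whose $d_j$ have both signs.
Nearest neighbors along $\mathbf c$ contribute $+16.7~\mu$eV, and for this
dominant part (\ref{strict}) is proved. All other sites together contribute
$-4.7~\mu$eV. The inequality holds for the total when the $P_{0j}$ with $j\neq0$
are equal, as in molecular-field theory, but it can fail if the exchange along
$\mathbf c$ far exceeds all the others.

From the (100) intensity in Fig.~2(a) of Ref.~\cite{Granado} we read
$m\approx0.75$ at 95~K and $m\approx0.71$ at 100~K. With no adjustable
parameter, Eq.~(\ref{fields}) then gives $H_K(0)\lesssim0.22$~T and
$H_K(100~\text{K})\lesssim0.10$~T. The measured values respect both bounds:
there is a magnetization step near $0.2$~T at 1.8~K~\cite{Abraham}, and the
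rotation at 100~K is complete at $0.03$--$0.04$~T~\cite{Granado}. The estimate
$p=m^2$, $q=m^3$ gives $K_s\approx16~\mu$eV and
$H_K=H_d\,m|1-m/m_{sr}|$, or $0.08$~T at $T=0$ and $0.01$~T at 100~K. These are
2.5 to 4 times below the measured applied fields, which include demagnetizing and
coercive contributions. The zero-field FMR frequency is
$(28~\text{GHz/T})\sqrt{H_K(H_K+H_a)}$. For $H_K=0.08$~T it is 15~GHz if the
hard-axis field $H_a$ has its 100~K value of $3.65$~T, and 21~GHz if $H_a=7$~T.
The low-temperature absorption is indeed depleted below about
20~GHz~\cite{Abraham}.

Our result removes the need for two species in the static structure and its
reorientation, but does not prove that a second species is absent. The proofs are
for classical spins. The ratio of DM to symmetric exchange between Cr planes,
$\tan\alpha\approx0.7$, is an input. It is larger than Granado \emph{et al.}\
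considered plausible, and a first-principles calculation should test whether the
heavy Sb ligands and competing exchange paths can supply it. The thermodynamics
of $\mathcal H_0$ is exactly that of the collinear layered ferromagnet (\ref{E}),
but we have not calculated its specific-heat anomaly. Nor have we explained the
low-temperature splitting of the FMR branch~\cite{Abraham}. A second branch does
not by itself imply a second species: the moment along the FM direction is
$\sum_i[x_i\cos(\alpha/2)-\eta_iy_i\sin(\alpha/2)]$, so an optical magnon couples
to microwaves. Whether it lies at the observed frequency is open.

The model can be tested directly by neutron diffraction. A field along
$\mathbf a$ is unchanged by the rotation (\ref{rot}). The ratio of the AFM moment
to the in-plane FM moment must therefore remain $\tan(\alpha/2)$ as the spins are
pulled out of the plane, and the $(h01)$ reflections must vanish with the
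in-plane FM moment at saturation. Canting driven by spin-rotation-invariant
interactions, including double exchange, imposes no such relation.

In conclusion, one spin species on the single Cr site of LaCrSb$_3$ can produce
orthogonal FM and AFM moments, a constant canting angle, and a reorientation from
$\mathbf b$ to $\mathbf c$. The dipolar interaction has the sign and magnitude
needed for the competing anisotropy. The bounds (\ref{psd})--(\ref{cube}) are not
specific to this compound, and place the Callen--Callen law for classical
ferromagnets on a rigorous footing.

\end{document}
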